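\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\W}{\mathcal{R}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dir}{\operatorname{dir}}

\begin{document}
\noindent{\LARGE\textbf{Haag Duality and the Absence of Anyons in the Thermal Sector}}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We prove that anyons do not survive at any positive temperature in two space dimensions. Consider a primary, translation invariant KMS state of a quantum field theory or of a quantum spin system, and assume the generalised Haag duality for cones that is used to define its superselection theory. Then every irreducible covariant sector of finite statistics braids trivially with all sectors. Covariance is automatic if there are finitely many sectors, and the interaction need be neither commuting nor weak. In one space dimension, the same method shows that Haag duality and the split property for wedges in the ground representation imply uniqueness of the translation invariant, locally normal KMS state, and generalised Haag duality for diamonds and wedges. This includes all $P(\phi)_2$ models.}

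\section{Introduction}
Haag duality is the property that turns localised representations into charges which can be composed and exchanged~\cite{DHR,BF}. In two space dimensions, the exchange of charges localised in cones is governed by the braid group~\cite{FG}. Charges with a non-trivial double exchange are called anyons. They occur in the ground states of lattice models such as the toric code~\cite{Naa}, and their braided category is an invariant of gapped phases~\cite{Oga22}.

The representation induced by a thermal equilibrium state is reducible. If $\M$ is the global von Neumann algebra and $J$ its modular conjugation, duality for a region $S$ of space takes the generalised form
\begin{equation}\label{eq:HD}
\M(S)'=\M(S^c)\vee J\M J,\qquad\text{equivalently}\qquad \M(S^c)'\cap\M=\M(S).
\end{equation}
Galanda and Sangaletti~\cite{GS} proved this relation for causal diamonds in the KMS representation of the free massive scalar field. Ogata~\cite{Oga25} showed that an approximate version of it for cones associates a braided category of sectors to a mixed state of a planar spin system. Two questions follow. Which charges does duality produce at positive temperature? And does it hold for interacting fields?

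The expected answer to the first question is that planar systems have no anyons at positive temperature. The rigorous results in this direction use various notions of topological order, and restrict either the Hamiltonian or the temperature. Hastings~\cite{Has} treats commuting Hamiltonians, the works~\cite{AFH,LPP} treat quantum double models, and Kim, Yang and Lee~\cite{KYL} prove triviality of Gibbs states above a threshold temperature. To the best of our knowledge, nothing comparable is known for non-commuting interactions at low temperature, or for quantum fields.

Our main result, Theorem~\ref{thm:main}, establishes the expected answer for translation invariant phases at every positive temperature, on the lattice and in the continuum. With finitely many sectors, the sectors of finite statistics are bosons or fermions labelled by the representations of a finite group. Our second result, Theorem~\ref{thm:line}, answers the second question for massive theories in one space dimension. It covers wedges, where local normality alone gives no information, and it also excludes the coexistence of homogeneous phases. Uniqueness of the KMS state was known for spin chains~\cite{Ara75,Sak} and for completely rational conformal nets~\cite{CLTW}. Under the split property for wedges, duality for diamonds in irreducible locally normal representations is due to M\"uger~\cite{Mue}.

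Both proofs start from the observation that an operation along a segment should cost work only at the two ends. In Theorem~\ref{thm:main} the operation creates a charge and its conjugate at distance $n$. In Theorem~\ref{thm:line} it exchanges two copies of the system on an interval, as in~\cite{DL}. The usual energy--entropy argument~\cite{Ara75,FP} would now require a bound on the mean work, which the axioms do not supply. We show instead that the probability distributions of the work are tight as $n\to\infty$, and that the KMS condition then makes the limiting operation normal. This last step is a non-commutative form of Le Cam's contiguity criterion, close to the description of Ocneanu ultraproducts in~\cite{AH}. For charges in bounded regions, normality in KMS representations belongs to the theory of the chemical potential~\cite{AHKT,Lon}, which is the closest precedent for our argument. For charges in planar cones, we shall see that normality forces trivial braiding.

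Section~\ref{sec:setup} contains the assumptions and the statements. Section~\ref{sec:general} contains two results of modular theory which make no reference to geometry. They are applied to the plane in Section~\ref{sec:plane} and to the line in Section~\ref{sec:line}. In the Appendix we verify our propagation assumption for spin systems.

\subsection{Notation}
Inner products are antilinear in the first entry, homomorphisms are unital and $^*$-preserving, and $\Ad u(a)=uau^*$. Tensor products of von Neumann algebras are spatial. The complement of a region $S$ is $S^c$.

\section{Setup and results}\label{sec:setup}

\subsection{Thermal states}
Let $d\in\{1,2\}$. We consider an isotonous net $O\mapsto\A(O)$ of unital $\mathrm{C}^*$-algebras over bounded regions of $\R^d$, such that the algebras of disjoint regions commute. In a field theory, $\A(O)$ is the algebra of the causal diamond with base $O$. In a spin system, it is the tensor product of the matrix algebras at the sites of $O\cap\Z^d$. For any $S\subset\R^d$, let $\A(S)$ be the $\mathrm{C}^*$-algebra generated by the $\A(O)$ with $O\subset S$, and put $\A=\A(\R^d)$. The translations $x\in\Z^d$ act by automorphisms with $\tau_x\A(O)=\A(O+x)$. They commute with the dynamics $\alpha_t$, $t\in\R$.

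By a \emph{thermal state} we mean a $\tau$-invariant KMS state $\omega$ for $\alpha$ at an inverse temperature $0<\beta<\infty$. Periodic states are included, by a change of the unit cell. Let $(\Hil,\pi,\Omega)$ be the GNS triple, $\M(S)=\pi(\A(S))''$ and $\M=\pi(\A)''$. We assume that $\Hil$ is separable. This is automatic for spin systems, and for locally normal states of nets defined on a separable Hilbert space. We keep the symbols $\omega,\alpha_t,\tau_x$ for the normal extensions to $\M$. The vector $\Omega$ is separating for $\M$, and the modular group is
\[
\sigma_t=\Ad\Delta^{it}=\alpha_{-\beta t},
\]
see~\cite[Sec.~5.3]{BR}. The state is \emph{primary} if $\M$ is a factor.

\subsection{Cones and sectors}\label{sec:sectors}
Let $d=2$, and identify $\A$ with $\pi(\A)$. An \emph{arc} is a non-empty, open, connected, proper subset of the unit circle $S^1$. A \emph{cone} is a set $C=p+\{re:r>0,\ e\in K\}$, where $K$ is an arc whose closure, denoted by $\dir C$, is not all of $S^1$. For an arc $I$ we write $C\prec I$ if $\dir C\subset I$. We use three elementary facts.
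\begin{itemize}
\item The cones $C\prec I$ form a directed family, and every bounded set lies in one of them.
\item The complement of a cone $C$ lies in a cone $D$ with $\dir D=\overline{S^1\setminus\dir C}$.
\item If $\dir C\cap\dir D=\emptyset$, then $C\cap(D+x)=\emptyset$ for some $x\in\Z^2$.
\end{itemize}
Let $\B(I)$ be the norm closure of $\bigcup_{C\prec I}\M(C)$. It is a translation invariant $\mathrm{C}^*$-algebra containing $\A$. We make two assumptions.
\begin{description}
\item[(HD)] For every $C\prec I$ there is $\tilde C\prec I$ such that $\M(C^c)'\cap\M\subset\M(\tilde C)$.
\item[(P)] For every $C\prec I$, $t\in\R$ and $\epsilon>0$ there are $\tilde C\prec I$ and a unitary $v\in\B(I)$ with $\|v-1\|<\epsilon$ such that $v\,\alpha_t(\M(C))\,v^*\subset\M(\tilde C)$.
\end{description}
Condition (HD) is a weak form of~\eqref{eq:HD} for cones. For spin systems it follows from the approximate duality of~\cite{Oga25}, by~\cite[Lem.~2.2 and Rem.~2.6]{LLN}. Condition (P) holds with $v=1$ in a relativistic theory. For short range spin systems it holds in every thermal state, by Lemma~\ref{lem:LR}. It implies $\alpha_t\B(I)=\B(I)$.

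\begin{definition}[\cite{Oga25}]
A \emph{sector} is a homomorphism $\rho:\A\to\M$ such that, for every cone $C$, there is a unitary $w\in\M$ with $\rho=\Ad w$ on $\A(C^c)$. It is \emph{localised} in $C$ if one can take $w=1$. The intertwiners between two sectors are
\[
(\rho,\kappa)=\{T\in\M:\ T\rho(a)=\kappa(a)T\ \text{ for all }a\in\A\}.
\]
We write $\rho\simeq\kappa$ if this space contains a unitary, and call $\rho$ \emph{irreducible} if $(\rho,\rho)=\mathbb{C}1$.
\end{definition}

We recall the standard construction of the braided category~\cite{BF,FG,Oga22,Oga25}. Every cone $C$ is disjoint from another cone, so a sector has a unique normal extension to $\M(C)$, of the form $\Ad w$. For $C\prec I$ these extensions are compatible and define a homomorphism $\rho_I:\B(I)\to\M$. Intertwiners also intertwine these extensions. Suppose that $\rho$ and $\kappa$ are localised in $C\prec I$. Then $\rho_I(\M(C))$ and $(\rho,\kappa)$ commute with $\A(C^c)$. Since $C$ can be enlarged, (HD) gives
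\begin{equation}\label{eq:inside}
\rho_I(\B(I))\subset\B(I),\qquad(\rho,\kappa)\subset\B(I).
\end{equation}

Fix an arc $I_*$ whose complement is one point. The objects of the category are the sectors localised in cones $C\prec I_*$, and every sector is equivalent to an object. We write $\rho$ also for $\rho_{I_*}$. The tensor product is the composition of these endomorphisms, with unit $\iota=\mathrm{id}$. An object has \emph{finite statistics} if there are an object $\bar\rho$ and intertwiners $R\in(\iota,\bar\rho\rho)$, $\bar R\in(\iota,\rho\bar\rho)$ such that
\begin{equation}\label{eq:conj}
\bar R^*\rho(R)=1=R^*\bar\rho(\bar R).
\end{equation}

Let $\rho$ be localised in $C_0\prec I_*$, and let $I_+$, $I_-$ be the components of $I_*\setminus\dir C_0$ to the left and to the right of $\dir C_0$. Given an object $\kappa$, choose $\kappa_\pm$ localised in cones $C_\pm\prec I_\pm$ and unitaries $V_\pm\in(\kappa,\kappa_\pm)$. Once the cones $C_\pm$ are moved far enough along their axes, the braiding $\varepsilon$ is given, independently of these choices, by
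\begin{equation}\label{eq:braid}
\varepsilon(\rho,\kappa)=V_+^*\rho(V_+),\qquad\varepsilon(\kappa,\rho)^*=V_-^*\rho(V_-).
\end{equation}

\begin{definition}
A sector $\rho$ is \emph{weakly covariant} if $\tau_x\rho\tau_{-x}\simeq\rho$ for some $x\in\Z^2\setminus\{0\}$, and the time translates $\alpha_t\rho\alpha_{-t}$, $t\in\R$, fall into at most countably many equivalence classes.
\end{definition}
The time translates are sectors by Lemma~\ref{lem:time} below. No continuity in $t$ and no energy condition is required.

\subsection{Main results}
\begin{theorem}\label{thm:main}
Let $d=2$ and let $\omega$ be a primary thermal state satisfying \textup{(HD)} and \textup{(P)}. Let $\rho$ be an irreducible, weakly covariant object of finite statistics. Then $\rho|_\A$ extends to a normal endomorphism of $\M$, and
\[
\varepsilon(\kappa,\rho)\,\varepsilon(\rho,\kappa)=1\qquad\text{for every object }\kappa.
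\]
If there are only finitely many classes of irreducible objects of finite statistics, all of them are weakly covariant.
\end{theorem}

\begin{corollary}\label{cor:group}
Let $\omega$ be as in Theorem~\ref{thm:main}. Suppose that the objects of finite statistics form a fusion category, that is, they admit direct sums and subobjects and have finitely many irreducible classes. Then this category is symmetric. It is equivalent to the category of representations of a finite group, with a Bose--Fermi grading given by a central element of square one. If its braiding is non-degenerate, then $\iota$ is its only irreducible object up to equivalence.
\end{corollary}

For the second theorem let $d=1$. The net is indexed by open intervals, acts on a separable Hilbert space $\Hil_0$, and satisfies the following conditions.
\begin{description}
\item[(V1)] There is a decreasing family of von Neumann algebras $\W_a$, $a\in\R$, with $\A(a,b)=\W_a\cap\W_b'$. There is a unitary $U$ with $U\W_aU^*=\W_{a+1}$ which implements $\tau_1$.
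\item[(V2)] For some integer $\ell\geq1$ there is a type I factor $N$ with $\W_\ell\subset N\subset\W_0$.
\item[(V3)] We have $\alpha_t\A(a,b)\subset\A(a-|t|,b+|t|)$. On each local algebra, and for $t$ in any bounded interval, $\alpha_t$ is implemented by a strongly continuous unitary group on $\Hil_0$.
\end{description}
In a ground representation, $\W_a$ is the algebra of the right wedge with edge $a$. Condition (V1) then expresses Haag duality, and (V3) is automatic. Condition (V2) is the split property for wedges, the standard hypothesis for massive theories~\cite{Mue}. We need it at one distance only.

\begin{theorem}\label{thm:line}
Assume \textup{(V1)--(V3)}. For each $0<\beta<\infty$ there is at most one locally normal thermal state. Such a state is primary, and for every open interval or half-line $S$ it satisfies
\[
\M(S)'=\M(S^c)\vee J\M J.
\]
\end{theorem}

\section{General results on limits of inner automorphisms}\label{sec:general}
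In this section $\M$ is any von Neumann algebra on a separable Hilbert space $\Hil$ with a cyclic and separating unit vector $\Omega$. We denote the vector state by $\omega$ and the modular data by $J,\Delta,\sigma_t$.

\subsection{A criterion for normality}
For a sequence of unitaries $u_n\in\M$, $n\geq1$, define
\begin{equation}\label{eq:D}
g_n(t)=\omega\big(u_n^*\sigma_t(u_n)\big)\,\omega\big(u_n\sigma_t(u_n^*)\big),\qquad D(t)=\limsup_{n\to\infty}|1-g_n(t)|.
\end{equation}
Up to a rescaling by $-\beta$, the two factors are the characteristic functions of the work done by $u_n$ and by $u_n^*$. In our applications each factor is controlled only up to a phase, and the two phases cancel in the product.

\begin{proposition}\label{prop:normal}
Suppose that $D(t)\to0$ as $t\to0$, and that $u_nau_n^*$ converges strongly for all $a$ in a weakly dense $^*$-subalgebra of $\M$. Then $\Ad u_n$ converges pointwise strongly on $\M$ to a normal endomorphism.
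\end{proposition}
\begin{proof}
Let $\mu_n$ and $\nu_n$ be the spectral measures of $\log\Delta$ in the unit vectors $u_n\Omega$ and $u_n^*\Omega$. Then $g_n$ is the characteristic function of $\mu_n*\nu_n$. The truncation inequality for characteristic functions and Fatou's lemma give
\[
\limsup_n\,(\mu_n*\nu_n)\{|s|>2/\delta\}\leq\limsup_n\frac1\delta\int_{-\delta}^{\delta}|1-g_n(t)|\,dt\leq2\sup_{|t|\leq\delta}D(t).
\]
Hence the sequence $\mu_n*\nu_n$ is tight.

Since $\|\Delta^{1/2}u\Omega\|=\|u^*\Omega\|=1$ for every unitary $u\in\M$, we have $\int e^s\,d\mu_n=\int e^s\,d\nu_n=1$. In particular $\mu_n\{s\leq1\}\geq1/2$, and for $L>0$
\[
\nu_n\{s\geq L\}\leq e^{-L},\qquad\nu_n\{s\leq-L-1\}\leq2\,(\mu_n*\nu_n)\{s\leq-L\}.
\]
So the sequence $\nu_n$ is tight as well.

For $r>0$ put $y_n=\sqrt{r/\pi}\int e^{-rt^2}\sigma_t(u_n^*)\,dt$. Then $y_n\Omega=e^{-(\log\Delta)^2/4r}u_n^*\Omega$. Given $\epsilon>0$, tightness allows us to fix $r$ so that $\|y_n\Omega-u_n^*\Omega\|\leq\epsilon$ for all $n$. The elements $y_n^*$ are entire for $\sigma$, and $\|\sigma_{-i/2}(y_n^*)\|\leq e^{r/4}$. Moreover $y_n\Omega=J\sigma_{-i/2}(y_n^*)J\Omega$, where the operator on the right belongs to $\M'$. It follows that, for all $n$ and all $a\in\M$,
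\begin{equation}\label{eq:uniform}
\|u_nau_n^*\Omega\|=\|au_n^*\Omega\|\leq e^{r/4}\|a\Omega\|+\epsilon\|a\|.
\end{equation}
By Kaplansky's density theorem and~\eqref{eq:uniform}, $u_nau_n^*\Omega$ is a Cauchy sequence for every $a\in\M$. Since $\Omega$ is separating, the bounded sequence $u_nau_n^*$ converges strongly to an element $\Theta(a)\in\M$. The map $\Theta$ is an endomorphism and inherits the bound~\eqref{eq:uniform}. It is therefore strongly continuous on bounded sets, hence normal.
\end{proof}

\subsection{Transporters of an endomorphism with a conjugate}
Let $\tau$ be an automorphism of $\M$ which preserves $\omega$, and hence commutes with $\sigma$. Let $\B\subset\M$ be a unital $\mathrm{C}^*$-algebra with $\tau\B=\sigma_t\B=\B$. For an endomorphism $\rho$ of $\B$ put
\[
\rho_n=\tau^n\rho\tau^{-n},\qquad\rho^t=\sigma_t\rho\sigma_{-t}.
\]

\begin{proposition}\label{prop:transport}
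Assume the following.
\begin{enumerate}[(a)]
\item $\rho(\B)'\cap\M=\mathbb{C}1$.
\item There are an endomorphism $\bar\rho$ of $\B$ and $R,\bar R\in\B$ such that $\bar R^*\rho(R)=1$ and $\bar Rb=\rho\bar\rho(b)\bar R$ for all $b\in\B$.
\item $\omega(\rho_n(b))\to\omega(b)$ as $|n|\to\infty$, for all $b\in\B$.
\item For $n\geq1$ there are unitaries $u_n\in\M$ with $\rho=\Ad u_n\circ\rho_n$.
\item Let $G$ be the set of $t\in\R$ for which $\rho=\Ad c_t\circ\rho^t$ with a unitary $c_t\in\B$. Countably many translates of $G$ cover $\R$.
\end{enumerate}
Then the function $D$ associated with $(u_n)$ satisfies $D(t)\to0$ as $t\to0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a bound at fixed time.} Call a positive map $\phi:\B\to\B$ \emph{dominating} if $h\leq\rho(\phi(h))$ for all positive $h\in\B$. By (b), every $b\in\B$ equals $\bar R^*\rho(\bar\rho(b)R)$. Therefore
\[
\phi_0(h)=\|\bar R\|^2\,R^*\bar\rho(h)R
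\]
is dominating. This is the Pimsner--Popa inequality.

Let $t\in G$, let $c\in\B$ be any unitary with $\rho=\Ad c\circ\rho^t$, and put $h=(c-1)^*(c-1)=2-c-c^*$. We claim that, for every dominating $\phi$,
\begin{equation}\label{eq:key}
D(t)\leq2\,\omega(h)^{1/2}+2\,\omega(\phi(h))^{1/2}.
\end{equation}
For $n\geq1$ set $u_{-n}=\tau^{-n}(u_n^*)$, so that $\rho=\Ad u_n\circ\rho_n$ for all $n\neq0$. With $f_n=\omega(u_n^*\sigma_t(u_n))$, we have $g_n(t)=f_nf_{-n}$.

The unitaries $c\,\sigma_t(u_n)$ and $u_n\tau^n(c)$ both conjugate $\sigma_t\rho_n\sigma_{-t}$ into $\rho$. By (a) there is a phase $\chi_n$ with
\begin{equation}\label{eq:square}
c\,\sigma_t(u_n)=\chi_n\,u_n\tau^n(c).
\end{equation}
Taking adjoints and rearranging gives $\tau^n(c)\sigma_t(u_n^*)=\bar\chi_nu_n^*c$. Applying $\tau^{-n}$ shows that $\chi_{-n}=\bar\chi_n$. Equation~\eqref{eq:square} also gives $f_n=\chi_n\langle cu_n\Omega,u_n\tau^n(c)\Omega\rangle$, whence
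\[
|f_n-\chi_n|\leq\|(c-1)u_n\Omega\|+\|(\tau^n(c)-1)\Omega\|=\omega(u_n^*hu_n)^{1/2}+\omega(h)^{1/2}.
\]
Using that $\phi$ is dominating, and then (c), we find
\[
\omega(u_n^*hu_n)\leq\omega\big(u_n^*\rho(\phi(h))u_n\big)=\omega\big(\rho_n(\phi(h))\big)\longrightarrow\omega(\phi(h))\qquad(|n|\to\infty).
\]
Since $|f_nf_{-n}-1|\leq|f_n-\chi_n|+|f_{-n}-\bar\chi_n|$, this proves~\eqref{eq:key}.

\emph{Step 2: comparison of two times.} Choose $c_t$ for each $t\in G$. For $s,t\in G$, the unitary $c=\sigma_{-s}(c_s^*c_t)$ satisfies $\rho=\Ad c\circ\rho^{t-s}$. Since $\rho\circ\sigma_{-s}=\sigma_{-s}\circ\Ad c_s^*\circ\rho$, the map
\[
\phi=\sigma_{-s}\circ\phi_0\circ\Ad c_s\circ\sigma_s
\]
is dominating. For $h=2-c-c^*$ we compute
\[
\sigma_s(h)=(c_t-c_s)^*(c_t-c_s),\qquad c_s\sigma_s(h)c_s^*=(c_t-c_s)(c_t-c_s)^*.
\]
Put $\xi_t=c_t\Omega$ and $\eta_t=\|\bar R\|\,\bar\rho(c_t^*)R\Omega$. Then~\eqref{eq:key} becomes
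\begin{equation}\label{eq:two}
D(t-s)\leq2\|\xi_t-\xi_s\|+2\|\eta_t-\eta_s\|,\qquad s,t\in G.
\end{equation}

\emph{Step 3: continuity.} For $\delta>0$ consider the Borel set $E=\{t:D(t)<\delta\}$. Since $\Hil\oplus\Hil$ is separable, \eqref{eq:two} shows that countably many translates of $E$ cover $G$. By (e), countably many translates of $E$ cover $\R$. Thus $E$ has positive Lebesgue measure, and by Steinhaus' theorem $E-E$ is a neighbourhood of $0$. Every characteristic function $g$ satisfies
\[
|1-g(t-s)|\leq(2|1-g(t)|)^{1/2}+(2|1-g(s)|)^{1/2}.
\]
Hence $D\leq2\sqrt{2\delta}$ on $E-E$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Sectors in the KMS representation on the plane}\label{sec:plane}
We return to the setting of Section~\ref{sec:sectors}, and assume throughout that $\omega$ is primary and that (HD) and (P) hold.

\subsection{Time translates of a sector}
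In a spin system the dynamics does not preserve strict localisation. The following lemma deals with this point.

\begin{lemma}\label{lem:time}
Let $\rho$ be a sector, $t\in\R$ and $\rho'=\alpha_t\rho\alpha_{-t}$. Then $\rho'$ is a sector, and $\rho'_I=\alpha_t\rho_I\alpha_{-t}$ for every arc $I$. If $\rho$ and $\kappa$ are localised in a cone $C_0\prec I_0$, then $(\rho',\kappa)\subset\B(I_0)$.
\end{lemma}
\begin{proof}
Let $C\prec I$ and $\epsilon>0$, and take $\tilde C$ and $v$ from (P) at time $-t$. On $\M(\tilde C)$ we have $\rho_I=\Ad w$ for a unitary $w\in\M$. For $a\in\M(C)$ the element $v\alpha_{-t}(a)v^*$ lies in $\M(\tilde C)$, so
\[
\alpha_t\rho_I\alpha_{-t}(a)=zaz^*,\qquad z=\alpha_t\big(\rho_I(v)^*wv\big).
\]
The complement of any cone lies in a cone. The first two assertions follow.

For the last one take $I=S^1\setminus\dir C_0$, and choose $C\prec I$ so that $C^c$ lies in a cone $C_1\prec I_0$. After translating $C,C_1,\tilde C$ and $v$ by a common lattice vector, we may assume that $\tilde C\cap C_0=\emptyset$. We can then take $w=1$, and so $\|z-1\|<2\epsilon$. The sector $\Ad z^*\circ\rho'$ is localised in $C_1$. If $T\in(\rho',\kappa)$, then $Tz\in(\Ad z^*\circ\rho',\kappa)$, which is contained in $\B(I_0)$ by~\eqref{eq:inside}. Thus $T$ is within $2\epsilon\|T\|$ of $\B(I_0)$, for every $\epsilon>0$.
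\end{proof}

\subsection{Triviality of the braiding}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $\rho$ is normal.} Let $x\neq0$ satisfy $\tau_x\rho\tau_{-x}\simeq\rho$, and put $\tau=\tau_x$. Choose an arc $I_0\subset I_*$ inside one of the open half-circles with endpoints $\pm x/|x|$. The existence of a normal extension depends only on the class of $\rho$. We may therefore assume in this step that $\rho$ and $\bar\rho$ are localised in a cone $C_0\prec I_0$. By~\eqref{eq:inside} they restrict to endomorphisms of $\B=\B(I_0)$, and $R,\bar R\in\B$. We verify the hypotheses of Proposition~\ref{prop:transport}.

Conditions (a), (b) and (d) follow from irreducibility, from~\eqref{eq:conj} and from the choice of $x$. The set of $t$ with $\rho^t\simeq\rho$ is a subgroup of $\R$, and it has countable index by weak covariance. By Lemma~\ref{lem:time}, the corresponding unitaries lie in $\B$ and intertwine the endomorphisms of $\B$. This gives (e).

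To prove (c), we first note that
\begin{equation}\label{eq:cluster}
\tau^n(a)\to\omega(a)1\quad\text{weakly as }|n|\to\infty,\qquad a\in\M.
\end{equation}
For local $a$ this holds because every weak limit point is central. Hence the unitaries implementing $\tau^n$ converge weakly to the projection onto $\mathbb{C}\Omega$. Since $\Omega$ is separating, \eqref{eq:cluster} follows for all $a$.

Now let $C\prec I_0$. By the choice of $I_0$, all the cones $C-nx$, $n\in\Z$, lie in one half-plane. There is a cone disjoint from this half-plane. Hence a single unitary $w\in\M$ implements $\rho$ on all the algebras $\M(C-nx)$. For $b\in\M(C)$ we obtain from~\eqref{eq:cluster}
\[
\omega(\rho_n(b))=\omega\big(w\,\tau^{-n}(b)\,w^*\big)\longrightarrow\omega(b).
\]
By norm density, (c) holds on $\B$.

Proposition~\ref{prop:transport} therefore gives $D(t)\to0$. The sector $\rho_n$ is localised in $C_0+nx$, which is eventually disjoint from any given bounded set. So for local $a$ and large $n$,
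\[
u_nau_n^*=u_n\rho_n(a)u_n^*=\rho(a).
\]
By Proposition~\ref{prop:normal}, there is a normal endomorphism $\Theta$ of $\M$ with $\Theta=\rho$ on $\A$.

\emph{Step 2: a normal sector braids trivially.} Let $\rho$ be localised in any $C_0\prec I_*$, with normal extension $\Theta$. By normality, $\Theta$ agrees with $\rho$ on $\B(I_*)$, and it acts identically on $\M(C)$ for every cone $C$ disjoint from $C_0$. The second property holds even when $\dir C$ contains the direction excluded from $I_*$.

Let $C_\pm$ be as in~\eqref{eq:braid}, and put $I=S^1\setminus\dir C_0$. Choose $C\prec I$ so that the interior of $\dir C$ contains $\dir C_+\cup\dir C_-$, and take $\tilde C\prec I$ from (HD). After translating $C$ and $\tilde C$ by a lattice vector, we may assume that $\tilde C\cap C_0=\emptyset$. Once they are moved far enough along their axes, both $C_+$ and $C_-$ lie in $C$. Consider the unitary
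\[
T=V_+V_-^*\in(\kappa_-,\kappa_+).
\]
It commutes with $\A(C^c)$, so it belongs to $\M(\tilde C)$ and $\Theta(T)=T$. It also belongs to $\B(I_*)$, so $\rho(T)=\Theta(T)=T$. Therefore
\[
\varepsilon(\rho,\kappa)=V_+^*\rho(TV_-)=V_+^*T\rho(V_-)=V_-^*\rho(V_-)=\varepsilon(\kappa,\rho)^*.
\]

\emph{Step 3: automatic covariance.} Let $\rho$ be an irreducible object of finite statistics, and let $\gamma$ be $\tau_x$ or $\alpha_t$. The endomorphism $\gamma\rho\gamma^{-1}$ of $\B(I_*)$ is irreducible, and $\gamma\bar\rho\gamma^{-1}$, $\gamma(R)$, $\gamma(\bar R)$ solve~\eqref{eq:conj} for it. For $\gamma=\tau_x$ both endomorphisms are objects. For $\gamma=\alpha_t$, Lemma~\ref{lem:time} shows that they are equivalent to objects through unitaries of $\B(I_*)$. Thus space and time translations permute the classes of irreducible objects of finite statistics. If there are finitely many classes, every orbit is finite, and weak covariance follows.
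\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Every object is a finite direct sum of irreducible ones, so the braiding is symmetric by Theorem~\ref{thm:main} and naturality. By the Doplicher--Roberts theorem~\cite{DR}, a symmetric $\mathrm{C}^*$-tensor category with conjugates, direct sums, subobjects and irreducible unit is the category of finite-dimensional unitary representations of a compact group, graded by a central element of square one. A compact group with finitely many irreducible representations is finite. Finally, non-degeneracy means that $\iota$ is the only irreducible object which braids trivially with all others.
\end{proof}

\begin{remark}
Positive temperature is essential. The ground state of the toric code satisfies Haag duality for cones and has anyons~\cite{Naa}. In our proof, the temperature enters through the modular identities used in Proposition~\ref{prop:normal}.
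\end{remark}

\begin{remark}
Under our assumptions the sectors themselves need not be trivial. Take spins $\frac12$ on $\Z^2$, with Pauli matrices $X_j,Y_j,Z_j$ and Hamiltonian $\sum_jZ_j$. Let $\mathcal F(S)$ be the factors generated in the product Gibbs state, and let $\A$ be the net of operators invariant under $X_j\mapsto-X_j$, $Y_j\mapsto-Y_j$. For a cone or its complement $S$, this symmetry is outer on $\mathcal F(S)$, so $\M(S)'\cap\mathcal F(S)=\mathbb{C}1$. Since $\mathcal F(\R^2)=\mathcal F(C)\otimes\mathcal F(C^c)$, relation~\eqref{eq:HD} holds for all cones. The automorphism $\Ad X_0$ is then a covariant bosonic sector which is not equivalent to $\iota$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} assumes (HD), which is the hypothesis under which the braiding is constructed, and does not prove it. The theorem makes no claim about non-periodic states, or about the mutual braiding of two sectors of infinite statistics.
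\end{remark}

\section{Interacting fields on the line}\label{sec:line}
We now assume (V1)--(V3) and fix a locally normal thermal state $\omega$. In this section we distinguish $\A$ from $\pi(\A)$.

\subsection{Local flips}
Put $\tau=\tau_{2\ell}$ and $N_j=\Ad U^{2\ell j}(N)$. The factors $N_j$ decrease with $j$. For $j\leq k$ the algebras $N_{j,k}=N_j\cap N_k'$ are type I factors, with $N_{j,m}=N_{j,k}\otimes N_{k,m}$. For $j<k$ they satisfy
\[
\A\big((2j+1)\ell,\,2k\ell\big)\subset N_{j,k}\subset\A\big(2j\ell,\,(2k+1)\ell\big).
\]
Hence, by (V3),
\begin{equation}\label{eq:range}
\alpha_t(N_{j,k})\subset N_{j-1,k+1}\qquad\text{for }|t|\leq\ell.
\end{equation}
Consider two copies of the theory, and put
\[
P_{j,k}=N_{j,k}\otimes N_{j,k},\qquad Q_j=P_{j-1,j+1}.
\]
We keep the symbols $\alpha_t,\tau$ for the diagonal actions, which are locally normal. Let $F_{j,k}\in P_{j,k}$ be the flip of the two copies of $N_{j,k}$. It is a self-adjoint unitary which normalises every $Q_i$, and $F_{j,m}=F_{j,k}F_{k,m}=F_{k,m}F_{j,k}$.

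\begin{lemma}\label{lem:flip}
For $|t|\leq\ell$ there are unitaries $a_t,b_t\in Q_0$, tending strongly to $1$ as $t\to0$, such that
\[
F_{j,k}\,\alpha_t(F_{j,k})=\pm\,\tau^j(a_t)\,\tau^k(b_t)\qquad\text{for all }k\geq j+2.
\]
\end{lemma}
\begin{proof}
Denote the left hand side by $c_{j,k}$. By~\eqref{eq:range}, it lies in $P_{j-1,k+1}$, and $\alpha_{-t}(P_{j+1,k-1})\subset P_{j,k}$. The dynamics commutes with the exchange of the two copies. So $F_{j,k}$ and $\alpha_t(F_{j,k})$ both implement this exchange on $P_{j+1,k-1}$. Thus $c_{j,k}$ commutes with $P_{j+1,k-1}$, which means that $c_{j,k}\in Q_j\otimes Q_k$.

For $m\geq k+2$ we have
\[
c_{j,m}=(F_{j,k}\,c_{k,m}F_{j,k})\,c_{j,k}=(F_{k,m}\,c_{j,k}F_{k,m})\,c_{k,m}.
\]
The first bracket lies in $Q_k\otimes Q_m$. Hence, for $q\in Q_j$,
\[
c_{j,m}^*\,q\,c_{j,m}=c_{j,k}^*\,q\,c_{j,k}\in(Q_j\otimes Q_m)\cap(Q_j\otimes Q_k)=Q_j.
\]
Since $c_{j,k}=F_{j,k}c_{j,k}^*F_{j,k}$, also $c_{j,k}Q_jc_{j,k}^*\subset Q_j$. So $\Ad c_{j,k}$ restricts to an automorphism of $Q_j$ which is independent of $k$. In the same way, the second expression for $c_{j,m}$ shows that it restricts to an automorphism of $Q_k$ which is independent of $j$. Automorphisms of type I factors are inner. By translation covariance,
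\[
c_{j,k}=\chi_{j,k}\,\tau^j(a_t)\,\tau^k(b_t)
\]
with unitaries $a_t,b_t\in Q_0$ and phases $\chi_{j,k}$. We normalise so that $\chi_{0,2}=1$.

Put $a_t'=F_{0,1}a_tF_{0,1}$ and $b_t'=F_{-1,0}b_tF_{-1,0}$. The identity $(F_{j,k}c_{j,k})^2=1$ reads
\[
\chi_{j,k}^2\,\tau^j(a_t'a_t)\,\tau^k(b_t'b_t)=1.
\]
For $(j,k)=(0,2)$ it shows that $a_t'a_t$ and $b_t'b_t$ are mutually inverse scalars. Hence $\chi_{j,k}^2=1$ for all $j,k$.

Finally, write $Q_0\cong\mathcal B(\mathscr K)$ and fix a unit vector $\xi\in\mathscr K$. Multiplying $a_t$ and $b_t$ by opposite phases, we arrange that $\langle\xi,a_t\xi\rangle\geq0$. By (V3), $a_t\otimes b_t\cong c_{0,2}$ tends strongly to $1$. Taking expectations in product vectors gives first $\langle\xi,a_t\xi\rangle\to1$, then $b_t\to1$, and then $a_t\to1$.
\end{proof}

\subsection{Haag duality for diamonds and wedges}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
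We apply Proposition~\ref{prop:normal} to $\M\otimes\M$, the vector $\Omega\otimes\Omega$ and the self-adjoint unitaries $u_n=(\pi\otimes\pi)(F_{-n,n})$. By Lemma~\ref{lem:flip}, for $s=-\beta t$ with $|s|\leq\ell$,
\[
g_n(t)=(\omega\otimes\omega)\big(\tau^{-n}(a_s)\tau^n(b_s)\big)^2.
\]
Translation invariance gives
\[
D(t)\leq2\|(\pi\otimes\pi)(a_s^*-1)\,\Omega\otimes\Omega\|+2\|(\pi\otimes\pi)(b_s-1)\,\Omega\otimes\Omega\|,
\]
and this tends to $0$ with $t$ by local normality. On local elements, $\Ad u_n$ is eventually the exchange of the two copies. Its normal limit is therefore the exchange on all of $\M\otimes\M$. In particular,
\begin{equation}\label{eq:flip}
u_n(1\otimes y)u_n\longrightarrow y\otimes1\quad\text{strongly},\qquad y\in\M.
\end{equation}

If $y$ is central, \eqref{eq:flip} gives $1\otimes y=y\otimes1$, so $y$ is a scalar. Thus every locally normal thermal state is primary, and hence extremal among the KMS states~\cite[Sec.~5.3.2]{BR}. The mean of two locally normal thermal states at the same $\beta$ is again such a state, so the two coincide.

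For duality, define
\[
E_n(y)=(\mathrm{id}\otimes\omega)\big(u_n(1\otimes y)u_n\big),\qquad y\in\M.
\]
This is a $\pi(N_{-n,n})$-bimodule map with values in $\pi(N_{-n,n})$, and $E_n(y)\to y$ weakly by~\eqref{eq:flip}. Since $\pi$ is faithful on the factor $N_{-n,n}$, we can write $E_n(y)=\pi(y_n)$ with a unique $y_n\in N_{-n,n}$.

Suppose that $y$ commutes with $\M(-\infty,a)$. Let $n$ be so large that $-2n\ell<a$ and $N_n\subset\W_a\subset N_{-n}$. The algebra $\W_a'\cap N_{-n}$ is contained in both $N_{-n,n}$ and $\A(-2n\ell,a)$. By the bimodule property, $y_n$ commutes with it. The operator $y_n$ also commutes with $N_{-n}'$. Now $N_{-n}'$ is a type I subfactor of $\W_a'$, so it generates $\W_a'$ together with its relative commutant $\W_a'\cap N_{-n}$. It follows that
\[
y_n\in\W_a\cap N_n'\subset\A\big(a,(2n+1)\ell\big).
\]
Passing to the limit gives $y\in\M(a,\infty)$.

In the same way, if $y$ commutes with $\M(b,\infty)$, then $y_n\in\W_b'$ for large $n$, and $y\in\M(-\infty,b)$. If $y$ commutes with both algebras and $a<b$, then $y_n\in\W_a\cap\W_b'=\A(a,b)$, and $y\in\M(a,b)$. In each case we have proved $\M(S^c)'\cap\M\subset\M(S)$. The opposite inclusion is locality. Taking commutants and using $\M'=J\M J$ concludes the proof.
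\end{proof}

\begin{remark}
Theorem~\ref{thm:line} applies to the $P(\phi)_2$ models, for every polynomial bounded from below and every coupling. Take for $\Hil_0$ the Fock space of the free massive field. Its time zero net satisfies (V1) by~\cite{Ara64} and (V2) by~\cite{BL}. The interacting dynamics acts on this net with unit propagation speed and is locally generated by the spatially cut-off Hamiltonians~\cite{GJ}, which gives (V3). A locally normal thermal state exists for every $\beta$~\cite{HK,GeJa}. It is therefore the only one, and it satisfies generalised Haag duality for diamonds and wedges.
\end{remark}

\appendix
\section{Technical results}
\begin{lemma}\label{lem:LR}
Consider a spin system on $\Z^2$ whose interaction satisfies $\sum_{Z\ni i,j}\|\Phi(Z)\|\leq K(1+|i-j|)^{-5}$ for some $K$ and all $i,j$. Then \textup{(P)} holds in every thermal state.
\end{lemma}
\begin{proof}
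Let $\alpha^Y$ be the dynamics generated by the terms supported in $Y$. The Lieb--Robinson estimates of~\cite[Sec.~3]{NSY} give a constant $K_t$ such that, for $X\subset Y\subset\Z^2$ and $a\in\A(X)$,
\[
\|\alpha_t(a)-\alpha_t^Y(a)\|\leq\eta(X,Y)\|a\|,\qquad\eta(X,Y)=K_t\sum_{i\in X}\sum_{j\notin Y}(1+|i-j|)^{-5}.
\]
Let $C\prec I$. Choose an arc which contains $\dir C$ and whose closure lies in $I$. Let $C_m\supset C$ be cones over this arc which increase to $\R^2$. For $i\in C$ and $j\notin C_1$ we have $|i-j|\geq c(|i|+|j|)-c'$ with constants $c,c'>0$. So $\eta_m=\eta(C,C_m)$ is finite, and it tends to $0$ by dominated convergence.

Fix $m$ with $2\eta_m<\min(\epsilon,1)$. For finite $X\subset C\cap\Z^2$, average over the unitary group of $\A(X)$:
\[
y_X=\int\alpha_t^{C_m}(u)\,\alpha_t(u)^*\,du.
\]
Then $\|y_X-1\|\leq\eta_m$, and $y_X\alpha_t(a)=\alpha_t^{C_m}(a)y_X$ for $a\in\A(X)$. For every $k\geq m$, the element $y_X$ is within $\eta_k$ of the unit ball of $\M(C_k)$. Let $y$ be a weak limit point as $X$ increases. It satisfies the same norm bounds, so $y\in\B(I)$, and it satisfies the intertwining relation on $\A(C)$. The unitary $v=y|y|^{-1}\in\B(I)$ obeys $\|v-1\|\leq2\eta_m$ and $v\alpha_t(a)v^*=\alpha_t^{C_m}(a)$ for $a\in\A(C)$. Taking weak closures gives (P) with $\tilde C=C_m$.
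\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFH} R.~Alicki, M.~Fannes, M.~Horodecki, On thermalization in Kitaev's 2D model, J. Phys. A 42 (2009) 065303.
\bibitem{AH} H.~Ando, U.~Haagerup, Ultraproducts of von Neumann algebras, J. Funct. Anal. 266 (2014) 6842.
\bibitem{Ara64} H.~Araki, Von Neumann algebras of local observables for free scalar field, J. Math. Phys. 5 (1964) 1.
\bibitem{Ara75} H.~Araki, On uniqueness of KMS states of one-dimensional quantum lattice systems, Commun. Math. Phys. 44 (1975) 1.
\bibitem{AHKT} H.~Araki, R.~Haag, D.~Kastler, M.~Takesaki, Extension of KMS states and chemical potential, Commun. Math. Phys. 53 (1977) 97.
\bibitem{BR} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{BF} D.~Buchholz, K.~Fredenhagen, Locality and the structure of particle states, Commun. Math. Phys. 84 (1982) 1.
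\bibitem{BL} D.~Buchholz, G.~Lechner, Modular nuclearity and localization, Ann. Henri Poincar\'e 5 (2004) 1065.
\bibitem{CLTW} P.~Camassa, R.~Longo, Y.~Tanimoto, M.~Weiner, Thermal states in conformal QFT. I, Commun. Math. Phys. 309 (2012) 703.
\bibitem{DL} C.~D'Antoni, R.~Longo, Interpolation by type I factors and the flip automorphism, J. Funct. Anal. 51 (1983) 361.
\bibitem{DHR} S.~Doplicher, R.~Haag, J.~E.~Roberts, Local observables and particle statistics I, Commun. Math. Phys. 23 (1971) 199.
\bibitem{DR} S.~Doplicher, J.~E.~Roberts, A new duality theory for compact groups, Invent. Math. 98 (1989) 157.
\bibitem{FG} J.~Fr\"ohlich, F.~Gabbiani, Braid statistics in local quantum theory, Rev. Math. Phys. 2 (1990) 251.
\bibitem{FP} J.~Fr\"ohlich, C.~Pfister, On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems, Commun. Math. Phys. 81 (1981) 277.
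\bibitem{GS} S.~Galanda, L.~Sangaletti, Haag duality in the thermal sector, arXiv:2602.20006.
\bibitem{GeJa} C.~G\'erard, C.~D.~J\"akel, Thermal quantum fields without cut-offs in 1+1 space-time dimensions, Rev. Math. Phys. 17 (2005) 113.
\bibitem{GJ} J.~Glimm, A.~Jaffe, \emph{Quantum Field Theory and Statistical Mechanics: Expositions}, Birkh\"auser, 1985.
\bibitem{Has} M.~B.~Hastings, Topological order at nonzero temperature, Phys. Rev. Lett. 107 (2011) 210501.
\bibitem{HK} R.~H{\o}egh-Krohn, Relativistic quantum statistical mechanics in two-dimensional space-time, Commun. Math. Phys. 38 (1974) 195.
\bibitem{KYL} A.~D.~Kim, T.~H.~Yang, J.~Y.~Lee, High-temperature Gibbs states are uniformly Markovian and trivial, arXiv:2611.26626.
\bibitem{LLN} R.~Liu, L.~van Luijk, P.~Naaijkens, Y.~Ogata, A.~Stottmeister, D.~Wallick, H.~Wilming, Approximate Haag duality is almost exact, arXiv:2612.03617.
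\bibitem{Lon} R.~Longo, Notes for a quantum index theorem, Commun. Math. Phys. 222 (2001) 45.
\bibitem{LPP} A.~Lucia, D.~P\'erez-Garc\'ia, A.~P\'erez-Hern\'andez, Thermalization in Kitaev's quantum double models via tensor network techniques, Forum Math. Sigma 11 (2023) e107.
\bibitem{Mue} M.~M\"uger, Superselection structure of massive quantum field theories in 1+1 dimensions, Rev. Math. Phys. 10 (1998) 1147.
\bibitem{Naa} P.~Naaijkens, Localized endomorphisms in Kitaev's toric code on the plane, Rev. Math. Phys. 23 (2011) 347; Haag duality and the distal split property for cones in the toric code, Lett. Math. Phys. 101 (2012) 341.
\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young, Quasi-locality bounds for quantum lattice systems. I, J. Math. Phys. 60 (2019) 061101.
\bibitem{Oga22} Y.~Ogata, A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality, J. Math. Phys. 63 (2022) 011902.
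\bibitem{Oga25} Y.~Ogata, Mixed state topological order: operator algebraic approach, arXiv:2501.02398.
\bibitem{Sak} S.~Sakai, On commutative normal $^*$-derivations II, J. Funct. Anal. 21 (1976) 203.
\end{thebibliography}
\end{document}
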